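# A short proof that shape fluctuations diverge in Bernoulli first-passage percolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang's theorem says that the ball of radius $t$ in Bernoulli first-passage percolation deviates by at least $\delta\log t$ from a deterministic set. We prove this from one observation: the ball cannot stop in the middle of a path of zero weights. The main estimate takes half a page, works in every dimension $d\ge2$, and replaces Zhang's polynomial error by a stretched exponential one.

## 1. Introduction

Fix $d\ge2$ and $0<p<p_c(d)$, where $p_c(d)$ is the bond percolation threshold. Give the edges of $\mathbb Z^d$ independent weights $\tau_e$, equal to $0$ with probability $p$ and to $1$ otherwise. For $x\in\mathbb R^d$, let $[x]$ be a nearest lattice point, with ties broken by a fixed rule. Let $T(x,y)$ be the least weight of a path from $[x]$ to $[y]$. Since weights are at most $1$,
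$$T(x,y)\le\|[x]-[y]\|_1\le\sqrt d\,|x-y|+d.\tag{1}$$
Put
$$B(t)=\{x\in\mathbb R^d:T(0,x)\le t\},\qquad G(t)=\{x\in\mathbb R^d:\mathbb ET(0,x)\le t\}.$$
Let $B_d$ be the convex limit shape of $B(t)/t$, and let $D(r)$ be the closed Euclidean ball of radius $r$ about $0$. For $A\subset\mathbb R^d$ write
$$A_l^+=\{v:\operatorname{dist}(v,A)\le l\},\qquad A_l^-=\{v\in A:\operatorname{dist}(v,\partial A)\ge l\}.$$

Zhang [9] gives two definitions of the fluctuation of $B(t)$ from a set $\Gamma$, one in his abstract and one in his (1.10). They are, respectively,
$$F_{\rm dil}=\inf\{l\ge0:(1-l/t)\Gamma\subset B(t)\subset(1+l/t)\Gamma\},$$
$$F=\inf\{l\ge0:\Gamma_l^-\subset B(t)\subset\Gamma_l^+\}.$$
We also use the Hausdorff distance
$$H=\inf\{l\ge0:\Gamma\subset B(t)_l^+\text{ and }B(t)\subset\Gamma_l^+\}.$$

### Previous results

Zhang's main theorem [9, Theorem 1] states that for $d\ge3$ there are $\delta,C_1>0$ such that, for any deterministic $\Gamma$,
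$$\mathbb P(F\ge\delta\log t)\ge1-C_1t^{-d+2-2\delta\log p}.\tag{2}$$
Here $\delta$ is understood to be small enough that the exponent is negative. His proof conditions on $B(t)$ and uses short zero-weight paths to create many pivotal edges. It then shows that the expected number of pivotal edges is $O(t)$, using Russo's formula, a coupling in $p$, and estimates on geodesic lengths.

Nakajima [7] gave a second proof, for closed convex $\Gamma$ containing $0$. It has error $C\exp(-t^c)$ and covers all $d\ge2$, a wide class of weight distributions, and fluctuations inside cones. It applies van den Berg–Kesten resampling inductively, and must show that resampling near one boundary point does not affect the others. He remarks that the proof adapts to the Hausdorff distance, and that (2) seems to need some restriction on $\Gamma$.

These are the two proofs I know. For lower bounds special to the plane, see Newman and Piza [8] and Chatterjee [3]. For related results on holes in $B(t)$, see [4].

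### Results

**Theorem 1.** *Let $K\ge1$. There are $\delta_0,C>0$, depending only on $d,p,K$, with the following property. If $t>1$, $0<\delta\le\delta_0$ and $l=\delta\log t$, then each of these events has probability at most $Ce^{-\sqrt t}$:*

* *(a) $\{H<l\}$, for every deterministic $\Gamma\subset\mathbb R^d$;*
* *(b) $\{F_{\rm dil}<l\}$, for every deterministic $\Gamma\subset\mathbb R^d$, in particular $tB_d$ and $G(t)$;*
* *(c) $\{F<l\}$, for every deterministic $\Gamma$ all of whose points lie within distance $Kl$ of $\Gamma_l^-$;*
* *(d) $\{F<l\}$, for every deterministic convex $\Gamma$, in particular $tB_d$.*

For $t>1$ we have $Ce^{-\sqrt t}\le C_1t^{-d+2}\le C_1t^{-d+2-2\delta\log p}$, so this bound is stronger than the one in (2). For $t\le1$, (2) is trivial.

Some hypothesis in (c) is unavoidable. **For the quantity $F$ and completely arbitrary $\Gamma$, statement (2) is false.** Section 4 gives a counterexample, which confirms Nakajima's suspicion. The hypothesis in (c) says that the shell between $\Gamma_l^-$ and $\Gamma_l^+$ has width $O(l)$, which Zhang's proof uses tacitly at its (4.12). Parts (a) and (b) show that "any deterministic set" is correct for the Hausdorff distance and for Zhang's other definition.

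Zhang's Remark 1 also asserts (2) for $F$ with $\Gamma=G(t)$. As far as I know, $G(t)$ has not been shown to be convex or to have such a thin shell. The appendix supplies the missing property of $\mathbb ET$ and proves this case too. It is not used in Theorem 1.

**What is new.** The main contribution is the proof. Short zero-weight paths near the boundary already appear in [9] and [7]. The new point is that one such path contradicts the event directly, so neither pivotal edges nor resampling are needed. Parts (a) and (b) for arbitrary sets, the counterexample, and the appendix also appear to be new. I do not reprove Nakajima's results for other distributions.

**The one external input.** Theorem 1 uses only the classical fact that $B(t)$ grows at most linearly. By Kesten [6, Proposition 5.8], there are $a,c,C>0$ such that, with probability at least $1-Ce^{-cn}$, every self-avoiding path from $0$ with at least $n$ edges has weight at least $an$. Hence $B(t)$ is almost surely bounded. Taking $n=\lfloor t/a\rfloor+1$ and changing the constants, we get $M\ge1$ with
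$$\mathbb P\big(B(t)\not\subset D(Mt)\big)\le Ce^{-ct}\qquad(t\ge1).\tag{3}$$

## 2. The main estimate

The ball is unlikely to come close to every point of a fixed set without leaking out of it.

**Proposition 2.** *For every deterministic $O\subset\mathbb R^d$ and all $t>0$, $w\ge1$,*
$$\mathbb P\big(B(t)\subset O\subset B(t)_w^+\big)\le\exp\Big(-p^{2dw}\Big(\frac{t}{5d^2w}\Big)^{d-1}\Big).$$

**Proof.** Call the event $A$. We may assume $\mathbb P(A)>0$, so $O$ is bounded. Let $L=\lfloor2dw\rfloor$.

*Step 1: targets.* Consider the vertices $(z,0)$, where $z\in[0,t/d]^{d-1}$ has all coordinates in $(2L+1)\mathbb Z$. Since $2L+1\le5dw$, their number $N$ is at least $(t/(5d^2w))^{d-1}$. By (1) they always lie in $B(t)$, so they lie in $O$. From each one, walk in the last coordinate direction until the first vertex outside $O$. This gives deterministic vertices $q_1,\dots,q_N\notin O$, each with a neighbour in $O$. The cells
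$$Q_i=\{x\in\mathbb Z^d:\|x-q_i\|_1\le L\}$$
are disjoint.

On $A$, that neighbour of $q_i$ is within Euclidean distance $w$ of $B(t)$. So some lattice point of $B(t)$ is within $\ell^1$-distance $dw+d/2+1\le2dw$ of $q_i$. Therefore
$$\text{on }A,\quad B(t)\text{ meets every }Q_i\text{ but contains no }q_i.\tag{4}$$

*Step 2: trials.* Reveal the weights of all edges, except those with both ends in the same cell. Initially all cells are unopened. Repeat the following trial for as long as possible.

> By a fixed rule, choose a vertex $x$ of an unopened cell $Q_i$ that is joined to $0$ by a path of revealed edges of weight at most $t$. Open $Q_i$ by revealing its edges. The trial *succeeds* if a fixed shortest lattice path from $x$ to $q_i$ has weight zero.

That shortest path lies in $Q_i$ and has at most $L$ edges, none of them revealed earlier. So, given the past, each trial succeeds with probability at least $p^L$.

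On $A$, every trial fails, because a success puts $q_i$ in $B(t)$. On $A$, all $N$ trials also take place. Indeed, while some cell is unopened, (4) gives a path of weight at most $t$ from $0$ to that cell. Stopped at its first vertex in any unopened cell, this path uses only revealed edges, so another trial is possible.

Hence $\mathbb P(A)\le(1-p^L)^N\le\exp(-Np^{2dw})$. ∎

## 3. Proof of Theorem 1

It remains only to compare the definitions. By enlarging $C$, we may assume that $t$ is large. Put
$$\kappa=\frac1{8d\log(1/p)},\qquad w=\kappa\log t,\qquad K'=\max(K,2dM),\qquad\delta_0=\frac{\kappa}{3K'}.$$
Then $p^{2dw}=t^{-1/4}$ and $K'l<w/2$. If $H<w/2$, the deterministic set $O=\Gamma^+_{w/2}$ satisfies $B(t)\subset O\subset B(t)^+_w$. So Proposition 2 gives, for large $t$ and every $\Gamma$,
$$\mathbb P(H\le K'l)\le e^{-\sqrt t}.$$
This proves (a). By (3), it suffices to show that each of the other events implies $H\le K'l$ when $B(t)\subset D(Mt)$.

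**(b)** For some $s\in[0,l)$ we have $(1-s/t)\Gamma\subset B(t)\subset(1+s/t)\Gamma$. Since $s\le t/2$, the first inclusion gives $\Gamma\subset D(2Mt)$. The two dilations therefore move each point of $\Gamma$ by at most $2Ml$. Hence $H\le2Ml$.

**(c)** We have $\Gamma_l^-\subset B(t)\subset\Gamma_l^+$, and the hypothesis gives $\Gamma\subset B(t)^+_{Kl}$. Hence $H\le Kl$.

**(d)** Again $\Gamma_l^-\subset B(t)\subset\Gamma_l^+$. By (1), $D(t/d+2l)\subset B(t)$ for large $t$. It follows that $D(t/d)\subset\Gamma$. Otherwise some hyperplane through a point of $D(t/d)$ would have $\Gamma$ on one side, and moving that point a distance $2l$ perpendicularly to the other side would give a point of $B(t)\setminus\Gamma_l^+$.

Let $v\in\Gamma$ and $\theta=dl/t\le1/2$. By convexity, $(1-\theta)v+D(l)\subset\Gamma$, so $(1-\theta)v\in\Gamma_l^-\subset B(t)$. Thus $|v|\le2Mt$ and $\operatorname{dist}(v,B(t))\le\theta|v|\le2dMl$. Hence $H\le2dMl$. ∎

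## 4. Why $F$ needs a hypothesis

Let $R\ge Mt$ be an even integer. Form $\Gamma$ from the cube $[-R,R]^d$ by removing the open ball of radius $1/4$ around each lattice point whose coordinates are all odd. This set is compact and connected, and it contains $0$.

Every point of $\Gamma$ is at distance less than $\sqrt d$ from a hole, so $\Gamma^-_{\sqrt d}=\varnothing$. Also $\Gamma^+_{\sqrt d}$ contains the cube. By (3),
$$\mathbb P(F\le\sqrt d)\ge1-Ce^{-ct}.$$
So no diverging lower bound on $F$ holds for all deterministic sets.

## Appendix. The quantity $F$ for $\Gamma=G(t)$

**Theorem 3.** *For $\Gamma=G(t)$ there are $\delta,C>0$ such that $\mathbb P(F<\delta\log t)\le Ce^{-\sqrt t}$ for all $t>1$.*

Write $g(x)=\mathbb ET(0,x)$. The only new issue is to rule out a wide plateau of $g$ at height $t$, which could make $G(t)$ resemble the set in Section 4. We use three published facts.

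* The limit $\mu(x)=\lim_n g(nx)/n$ is a norm with the symmetries of the lattice, and $g(x)/\mu(x)\to1$ as $|x|\to\infty$ ([6]; [1, Corollary 6]).
* For each $\theta>0$ there are $c_\theta,C_\theta>0$ such that $\mathbb P(T(0,z)\le(1-\theta)\mu(z))\le C_\theta e^{-c_\theta|z|}$ for all $z\in\mathbb Z^d$ [1, Theorem 3].
* The BK inequality [2]: for events increasing in the set of zero edges, the probability that they occur on disjoint finite sets of edges is at most the product of their probabilities.

Let $\nu=\min_{|u|=1}\mu(u)$. For $x\in\mathbb Z^d\setminus\{0\}$, choose a self-avoiding optimal path from $0$ to $x$ by a fixed rule. Given an integer $r$, cut it into pieces $\gamma_1,\dots,\gamma_J$. Each piece ends when it first reaches Euclidean distance at least $r$ from its start, or reaches $x$. Let $\gamma_j$ run from $v_{j-1}$ to $v_j$, with displacement $\Delta_j$ and weight $s_j$.

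The first lemma is a standard coarse-graining argument in the style of [6].

**Lemma 4.** *For each $\varepsilon>0$ and each sufficiently large $r$, we have $(r+1)\mathbb EJ\le(1+\varepsilon)\mu(x)/\nu$ whenever $|x|$ is large enough.*

**Proof.** Fix $\theta\in(0,1/2)$ with $(1-2\theta)^{-1}<1+\varepsilon$. Put $\lambda=c_\theta/\nu$, $b=(1-2\theta)\nu r$, and
$$\sigma=\sum_{z\in\mathbb Z^d:\ r\le|z|<r+1}\ \sum_{s=0}^\infty e^{\lambda(b-s)}\,\mathbb P(T(0,z)\le s).$$
Bound the probability by $C_\theta e^{-c_\theta r}$ when $s\le(1-\theta)\nu r$, and by $1$ otherwise. This gives $\sigma=O(r^de^{-\theta c_\theta r})$, so $\sigma\le1/2$ for large $r$.

The pieces are edge-disjoint. Sum over the displacements and weights of the first $J-1$ pieces and apply the BK inequality:
$$\mathbb E\,e^{\lambda(b(J-1)-T(0,x))}\le\sum_{n\ge0}\sigma^n\le2.$$
By Jensen's inequality, $b(\mathbb EJ-1)\le g(x)+\lambda^{-1}\log2$. Since $g(x)/\mu(x)\to1$, the lemma follows. ∎

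The next proof deletes a slab of the environment and averages over its position. Gouéré [5] used this idea with a single layer, for weights in a narrow range.

**Lemma 5.** *There are a nonempty open cone $\mathcal C$ and $y\in\mathbb Z^d$ such that $g(x-y)\le g(x)-1$ for all $x\in\mathcal C\cap\mathbb Z^d$ with $|x|$ large.*

**Proof.** In this proof $C$ depends only on $d$. We choose $\varepsilon$ small, then $r$ large, then $|x|$ large.

*The pieces are nearly parallel.* Choose a unit vector $u$ with $\mu(u)=\nu$. By symmetry we may assume $u_1\ge1/\sqrt d$. Let
$$\mathcal C=\{x:\mu(x)<(1+\varepsilon)\nu\,x\cdot u\}.$$
For $x\in\mathcal C$ we have $|x|<(1+\varepsilon)\,x\cdot u$, so $x_1\ge|x|/(2\sqrt d)$ if $\varepsilon$ is small. By Lemma 4,
$$\Lambda:=\mathbb E\sum_j|\Delta_j|\le(r+1)\mathbb EJ\le(1+\varepsilon)^2\,x\cdot u.$$
Let $\Delta^\perp$ be the component of $\Delta$ orthogonal to $u$, so that $|\Delta^\perp|^2=(|\Delta|+\Delta\cdot u)(|\Delta|-\Delta\cdot u)$. Cauchy–Schwarz and $\sum_j\Delta_j=x$ give
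$$\mathbb E\sum_j\big(|\Delta_j^\perp|+1\big)\le\sqrt{\Lambda^2-(x\cdot u)^2}+\mathbb EJ\le4\big(\sqrt\varepsilon+1/r\big)|x|.\tag{5}$$

*Deleting a slab.* Put $m=r^2$ and $y=[mu/u_1]$, so that $y_1=m$ and $|y|\le Cm$. For $k\in\mathbb Z$ let $S_k=\{z:k\le z_1\le k+m\}$. Set $\tau^k_e=\tau_e$ if $e\subset\{z_1\le k\}$, and $\tau^k_e=\tau_{e+y}$ otherwise. No weight is used twice, so the resulting passage time $T^k$ has the same law as $T$. The map
$$\pi_k(z)=z-\phi\Big(\frac{z_1-k}{m}\Big)y,\qquad\phi(s)=\min(1,\max(0,s)),$$
collapses $S_k$ and is $C$-Lipschitz. Let
$$X_k=T^k(\pi_k0,\pi_kx)-T(0,x).$$
If $0\le k\le x_1-m$, then $\mathbb EX_k=g(x-y)-g(x)$. If $k\le-m$ or $k\ge x_1$, then $\mathbb EX_k=0$. For the remaining $2m-2$ values of $k$, (1) gives $|\mathbb EX_k|\le Cm$. Hence
$$(x_1-m+1)\big(g(x-y)-g(x)\big)\le Cm^2+\sum_k\mathbb EX_k.\tag{6}$$

By the triangle inequality, $X_k\le\sum_j\big(T^k(\pi_kv_{j-1},\pi_kv_j)-s_j\big)$. The first coordinate varies by at most $4r$ along $\gamma_j$. We bound the $j$th term in three cases.

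* *$\gamma_j$ misses $S_k$.* Then $\pi_k\gamma_j$ is a lattice path of $\tau^k$-weight $s_j$, so the term is at most $0$.
* *$\gamma_j$ meets $S_k$ but is not contained in it.* This holds for at most $8r$ values of $k$. By (1), the term is at most $Cr$.
* *$\gamma_j\subset S_k$.* This holds for between $m/2$ and $2m$ values of $k$. Writing $\Delta$ for the displacement of $\gamma_j$ and $\Delta^{(1)}$ for its first coordinate, we have
$$|\pi_kv_j-\pi_kv_{j-1}|=|\Delta-\Delta^{(1)}y/m|\le|\Delta-\Delta^{(1)}u/u_1|+C\le C(|\Delta^\perp|+1).$$
The last step holds because the linear map $\Delta\mapsto\Delta-\Delta^{(1)}u/u_1$ vanishes on $u$. By (1), the term is at most $C(|\Delta_j^\perp|+1)-s_j$.

Sum these bounds over $k$ and $j$, and use $r^2=m$, $\mathbb E\sum_js_j=g(x)$ and (5):
$$\sum_k\mathbb EX_k\le Cm\big(\sqrt\varepsilon+1/r\big)|x|-\tfrac m2\,g(x).$$
Subadditivity gives $g(x)\ge\mu(x)\ge\nu|x|$. For small $\varepsilon$, large $r$ and large $|x|$, the right side of (6) is therefore at most $-m\nu|x|/4\le-|x|$. Since $0<x_1-m+1\le|x|$, the lemma follows. ∎

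**Proof of Theorem 3.** We may assume $t$ is large. Let $l=\delta\log t$ and $n=\lceil\sqrt d\,l\rceil+3d$. Fix a nondegenerate closed cap of the unit sphere inside $\mathcal C$. In it choose $N=\lfloor t^{4/5}\rfloor$ directions, pairwise at distance at least $ct^{-4/5}$.

For each chosen direction $v$, let $s$ be the least positive integer with $g(sv)>t$, and put $x=[sv]$. By (1), $s\ge t/d$ and $t<g(x)\le t+2d$. For large $t$, Lemma 5 applies at every point $x+iy$ with $|i|\le n$. Thus
$$g(x-ny)\le t+2d-n,\qquad g(x+ny)>t+n.$$
By (1) again, $x-ny\in G(t)^-_l$ and $x+ny\notin G(t)^+_l$. Join these two vertices by a deterministic path of $2n\|y\|_1$ edges.

The $N$ points $x$ are at mutual distance at least $c't^{1/5}$, so the $N$ paths are disjoint. If $\delta$ is small, each has weight zero with probability at least $t^{-1/4}$. On $\{F<l\}$, each path starts in $B(t)$ and ends outside it, so none has weight zero. By independence,
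$$\mathbb P(F<l)\le(1-t^{-1/4})^N\le e^{-\sqrt t}.\qquad∎$$

## References

1. D. Ahlberg, A Hsu–Robbins–Erdős strong law in first-passage percolation, *Ann. Probab.* 43 (2015), 1992–2025.
2. J. van den Berg and H. Kesten, Inequalities with applications to percolation and reliability, *J. Appl. Probab.* 22 (1985), 556–569.
3. S. Chatterjee, A general method for lower bounds on fluctuations of random variables, arXiv:1706.04290.
4. M. Damron, J. Gold, W.-K. Lam and X. Shen, On the number and size of holes in the growing ball of first-passage percolation, arXiv:2205.09733.
5. J.-B. Gouéré, Monotonicity in first-passage percolation, arXiv:1202.2665.
6. H. Kesten, Aspects of first passage percolation, *Lecture Notes in Math.* 1180, Springer, 1986, 125–264.
7. S. Nakajima, Divergence of shape fluctuation for general distributions in first-passage percolation, *Ann. Inst. H. Poincaré Probab. Statist.* 56 (2020), 782–791.
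8. C. M. Newman and M. S. T. Piza, Divergence of shape fluctuations in two dimensions, *Ann. Probab.* 23 (1995), 977–1005.
9. Y. Zhang, The divergence of fluctuations for shape in first passage percolation, *Probab. Theory Related Fields* 136 (2006), 298–320. Numbering follows arXiv:math/0501095.
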